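# A short proof that the forms of the Kakeya conjecture are equivalent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Keleti and Máthé proved that the least Hausdorff dimension of a Besicovitch set in $\mathbb R^n$ does not depend on whether one asks for compact or arbitrary sets, for segments or full lines, or for all directions or only a set of directions of full dimension. We give a short proof of their theorem in its most general form. The only tools are Baire's theorem, Frostman's lemma and elementary probability.

## 1. Introduction

Write $\dim$ for Hausdorff dimension and $\overline{\dim}_M$ for upper Minkowski dimension. All segments have positive length. Let $P=\mathbb{RP}^{n-1}$ be the compact metric space of directions, that is, of lines through the origin. For $e\in P$ put $e[\rho]=\{x\in e:|x|\le\rho\}$.

Give $[0,1]^n\times P$ the maximum metric. Let $\mathcal K$ be the space of its compact subsets that project onto all of $P$. This space is complete in the Hausdorff metric, and a property is *typical* if it holds on a residual subset of $\mathcal K$. For $L\in\mathcal K$ put
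$$
B(L)=\bigcup_{(p,e)\in L}\big(p+e[\tfrac12]\big),\qquad F(L)=\bigcup_{(p,e)\in L}(p+e).
$$
Then $B(L)$ is compact and contains a unit segment in every direction, and $F(L)$ is closed and contains a line in every direction.

**Theorem** (Keleti–Máthé [KM, Theorems 1.1 and 1.4]). *Let $n\ge2$, and let $d$ be the infimum of the dimensions of all subsets of $\mathbb R^n$ that contain a segment in every direction.*

**(A)** *For a typical $L\in\mathcal K$ we have $\dim B(L)=\dim F(L)=d$.*

**(B)** *If an arbitrary set $E\subset\mathbb R^n$ contains a segment in every direction of an arbitrary non-empty set $D\subset P$, then*
$$
\dim E\ge d-(n-1-\dim D).
$$

In particular, some compact Besicovitch set has dimension $d$, some closed set containing a line in every direction has dimension $d$, and $\dim E\ge d$ whenever $\dim D=n-1$. The first and third properties determine $d$ uniquely. This is [KM, Theorem 1.1], which is trivial for $n=1$.

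### Previous work

The only earlier proof I know that does not solve the Kakeya problem itself is the one in [KM]. It has five steps.

1. A set of positive measure is shown to have a sum with non-empty interior with some set of Minkowski dimension zero. This uses a random Cantor set, a density regularisation lemma, two auxiliary shrunken constructions, a net argument and a zero–one law.
2. This is extended to sets of any dimension by Davies's compact subset theorem and the Marstrand–Mattila projection theorem. Shearing then gives a set of directions of positive measure.
3. A compact family of segments is extracted by the Jankov–von Neumann and Lusin theorems.
4. A second shearing gives a compact Besicovitch set.
5. A category argument in $\mathcal K$ gives full lines and attains the infimum.

As noted in [KM], the sumset statement in step 2 also follows from Shmerkin and Suomala's theory of spatially independent martingales [SV, Theorem 13.1], up to a technical condition. Bell, Fleissner-Kates and Keleti [BFK] recently extended step 5 to general Kakeya-type problems.

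The Kakeya conjecture asserts that $d=n$. It was proved by Davies [D] for $n=2$ and by Wang and Zahl [WZ] for $n=3$. A recent preprint of OpenAI [O] announces the local smoothing conjecture, and hence the Kakeya maximal conjecture, in every dimension. The maximal conjecture implies the Theorem with $d=n$ (see [KM] and Gauvan [G]). That route is far deeper than the one in [KM], and none of these results is used here.

### What is new

The new contribution is the proof. It rests on two independent lemmas.

* **Lemma 1** observes that a $G_\delta$ set containing all rational translates of all integer dilates of $E$ automatically contains a dense family of *full lines* in every direction in which $E$ has a segment. This passes from arbitrary sets of directions to Borel ones, and from arbitrary families of segments to compact families of lines. Steps 3 and 4 disappear, and step 5 becomes one paragraph.
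* **Lemma 2** replaces steps 1 and 2 by a union bound and a first moment estimate on finite grids. It treats all exponents at once. It is also slightly sharper than [KM, Lemma 1.6], since it assumes $\mathcal H^s(A)>0$ in place of $\dim A>s$.

No selection theorem, projection theorem, density theorem or zero–one law is needed.

Several ideas are borrowed. The shearing map and the space $\mathcal K$ come from [KM]. Category arguments in such spaces go back to Körner [K] and to Chang, Csörnyei, Héra and Keleti [CCHK]. Covering by random translates is classical and is also used in [KM]. The device in Lemma 2 of using uniform random thresholds to turn a sum into a maximum is known in computer science as precision sampling [AKO].

### Standard facts

Besides Baire's theorem, we use that $\dim$ is countably stable and is not increased by locally Lipschitz maps. We also use three textbook facts.

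* **Hulls.** Every $X\subset\mathbb R^n$ lies in a $G_\delta$ set of the same dimension. (For each $i$, cover $X$ by open sets with $\sum\operatorname{diam}^{\dim X+1/i}<1/i$, and intersect the unions of these covers.)
* **Products** [M, Theorem 8.10]. If $X$ is Borel and $C$ is compact, both non-empty, then $\dim(X\times C)\le\dim X+\overline{\dim}_M C$.
* **Frostman's lemma** [M, Theorem 8.8]. If $A\subset\mathbb R^m$ is Borel and $\mathcal H^s(A)>0$, then there are a probability measure $\mu$ with compact support in $A$ and a constant $M$ such that $\mu(Q)\le Mr^s$ for every cube $Q$ of side $r$. (For $s=0$ take a point mass.)

## 2. From segments to lines

For $G\subset\mathbb R^n$ define
$$
\Omega(G)=\big\{e\in P:\ \{p:p+e\subset G\}\text{ is dense in }\mathbb R^n\big\}.
$$

**Lemma 1.**

(a) *For every $E\subset\mathbb R^n$ there is a $G_\delta$ set $G$ with $\dim G=\dim E$ such that $\Omega(G)$ contains the direction of every segment in $E$.*

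(b) *If $G$ is a $G_\delta$ set, then so is $\Omega(G)$.*

(c) *If $G$ is a $G_\delta$ set and $\Omega(G)=P$, then $F(L)\subset G$ for a typical $L\in\mathcal K$.*

**Proof.** Given a $G_\delta$ set $G$, write $G=\bigcap_iU_i$ with $U_1\supset U_2\supset\cdots$ open, and put
$$
X_i=\{(p,e)\in\mathbb R^n\times P:\ p+e[i]\subset U_i\},\qquad X_i(e)=\{p:(p,e)\in X_i\}.
$$
These sets are open, because $p+e[i]$ is compact and varies continuously with $(p,e)$. Moreover, $p+e\subset G$ if and only if $(p,e)\in X_i$ for all $i$. By Baire's theorem in $\mathbb R^n$,
$$
e\in\Omega(G)\iff X_i(e)\text{ is dense for every }i. \tag{1}
$$

(a) The countable union $\bigcup_{k\ge1}(kE+\mathbb Q^n)$ has the same dimension as $E$. Let $G$ be a $G_\delta$ set of that dimension containing it. Suppose $p+e[\rho]\subset E$ with $\rho>0$. Given $i$, choose an integer $k\ge i/\rho$. Then $X_i(e)$ contains the dense set $kp+\mathbb Q^n$. Hence $e\in\Omega(G)$ by (1).

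(b) By (1), $\Omega(G)$ is the intersection of the open sets $\{e:X_i(e)\cap O\ne\emptyset\}$ over all $i$ and all rational balls $O$.

(c) It suffices to show that each of the open sets $\{L\in\mathcal K:L\subset X_i\}$ is dense in $\mathcal K$. Fix $i$, $L\in\mathcal K$ and $\varepsilon>0$. For each $(p,e)\in L$, use (1) to choose $p'\in[0,1]^n\cap X_i(e)$ with $|p'-p|<\varepsilon$. Then choose a closed ball $\Theta\subset P$ about $e$, of positive radius less than $\varepsilon$, with $\{p'\}\times\Theta\subset X_i$.

The set $\{x:|x-p'|<\varepsilon\}\times\Theta$ is a neighbourhood of $(p,e)$, so finitely many such sets cover $L$. Let $L'$ be the union of the corresponding sets $\{p'\}\times\Theta$. Then $L'$ is compact, projects onto $P$, lies in $X_i$, and is within Hausdorff distance $\varepsilon$ of $L$. ∎

## 3. Additive complements

**Lemma 2.** *Let $0\le s\le m$, and let $A\subset\mathbb R^m$ be a Borel set with $\mathcal H^s(A)>0$. Then there is a compact set $C$ with $\overline{\dim}_M C\le m-s$ and $A+C\supset[0,1)^m$.*

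We will move each point $x$ into $A$ by a sequence of ever smaller grid steps. Each possible step is given a random price. We show that every $x$ has a cheap route into $A$, and that there are few cheap routes.

**Proof.** Take $\mu$ and $M$ from Frostman's lemma. After restricting $\mu$ to a unit cube, normalising and translating, we may assume that $\mu([0,1)^m)=1$. (A translation of $A$ is undone by translating $C$.)

For $k\ge0$ let $r_k=2^{-k^2}$. The partitions of $\mathbb R^m$ into the cubes $r_k(z+[0,1)^m)$, $z\in\mathbb Z^m$, are nested. Let $Q_k(x)$ be the cube of the $k$-th partition that contains $x$, and write $\mu_k(x)=\mu(Q_k(x))$. For $k\ge1$ put
$$
V_k=r_k\mathbb Z^m\cap(-r_{k-1},r_{k-1})^m,\qquad T_k=(m+1)k^2.
$$
Every cube of the $k$-th partition inside $Q_{k-1}(x)$ equals $Q_k(x-v)$ for some $v\in V_k$. Therefore
$$
\sum_{v\in V_k}\mu_k(x-v)\ge\mu_{k-1}(x). \tag{2}
$$
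Let the prices $\xi_k(v)$, for $k\ge1$ and $v\in V_k$, be independent and uniform on $(0,1)$.

*Step 1: a good step is always available.* We claim that, with probability greater than $1/2$,
$$
\text{for all }k\ge1\text{ and }x\in\mathbb R^m\text{ there is }v\in V_k\text{ with }\ \xi_k(v)\,\mu_{k-1}(x)\le T_k\,\mu_k(x-v). \tag{3}
$$
Fix $k$ and $x$. We may assume $\mu_{k-1}(x)>0$, which forces $x\in[0,1)^m$. We have $\Pr(\xi_k(v)>y)\le\exp(-y)$ for all $y\ge0$. So by independence and (2), the probability that no $v$ works is at most
$$
\prod_{v\in V_k}\exp\Big(-T_k\frac{\mu_k(x-v)}{\mu_{k-1}(x)}\Big)\le\exp(-T_k).
$$
This event depends on $x$ only through $Q_k(x)$, and there are $2^{mk^2}$ such cubes in $[0,1)^m$. Hence (3) fails with probability at most
$$
\sum_{k\ge1}2^{mk^2}\exp(-T_k)\le\sum_{k\ge1}\exp(-k^2)<\tfrac12 .
$$

*Step 2: few routes are cheap.* Call $(v_1,\dots,v_k)\in V_1\times\dots\times V_k$ *cheap* if
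$$
\xi_1(v_1)\cdots\xi_k(v_k)\le y_k,\qquad\text{where }y_k=T_1\cdots T_k\,Mr_k^s .
$$
Let $N_k$ be the number of cheap $k$-tuples. For $\theta=1-1/k$ we have $\mathbb E\,\xi_j(v)^{-\theta}=\int_0^1u^{-\theta}\,du=k$. By Markov's inequality, a given $k$-tuple is therefore cheap with probability at most $k^ky_k^{\theta}$. Since $|V_j|\le(2r_{j-1}/r_j)^m$, we get
$$
\mathbb E N_k\le 2^{mk}r_k^{-m}\,k^k\,y_k^{1-1/k}=r_k^{\,s-m}\,2^{O(k\log k)}\qquad(k\to\infty).
$$
By Markov's inequality again, the probability that $N_k>3^k\,\mathbb EN_k$ for some $k$ is at most $\sum_{k\ge1}3^{-k}=1/2$. As $k\log k=o(k^2)$, we can fix the prices so that both (3) and the following bound hold:
$$
N_k\le r_k^{\,s-m-o(1)}. \tag{4}
$$

*Step 3: the set $C$.* Let
$$
C=\Big\{\sum_{j\ge1}v_j:\ (v_1,\dots,v_k)\text{ is cheap for every }k\Big\}.
$$
This set is compact, being a continuous image of a closed subset of $\prod_jV_j$. Since $\|\sum_{j>k}v_j\|_\infty\le2r_k$, it is covered by $N_k$ cubes of side $4r_k$. As $\log r_{k+1}/\log r_k\to1$, (4) gives $\overline{\dim}_M C\le m-s$.

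Now let $x_0\in[0,1)^m$, so that $\mu_0(x_0)=1$. Recursively, let $v_k$ be given by (3) for $x=x_{k-1}$, and put $x_k=x_{k-1}-v_k$. By induction and the Frostman bound,
$$
0<\xi_1(v_1)\cdots\xi_k(v_k)\le T_1\cdots T_k\,\mu_k(x_k)\le y_k\qquad(k\ge1).
$$
So every $(v_1,\dots,v_k)$ is cheap, and $c=\sum_jv_j$ lies in $C$. The same inequalities show that $\mu_k(x_k)>0$, so $x_k$ is within $\sqrt m\,r_k$ of $\operatorname{supp}\mu$. Hence $x_0-c=\lim_k x_k\in\operatorname{supp}\mu\subset A$, that is, $x_0\in A+C$. ∎

## 4. Proof of the Theorem

**(A)** Choose sets $E_j$, each containing a segment in every direction, with $\dim E_j\to d$. Lemma 1(a) gives $G_\delta$ sets $G_j$ with $\dim G_j\to d$ and $\Omega(G_j)=P$. By Lemma 1(c), a typical $L\in\mathcal K$ satisfies $F(L)\subset G_j$ for all $j$. For such $L$,
$$
d\le\dim B(L)\le\dim F(L)\le\inf_j\dim G_j=d.
$$

**(B)** Put $m=n-1$ and let $G$ be given by Lemma 1(a). Then $\Omega(G)$ contains $D$, and it is Borel by Lemma 1(b). The $n$ standard affine charts cover $P$ and are locally bi-Lipschitz. So, after permuting coordinates,
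$$
A=\{a\in\mathbb R^m:\ \mathbb R\cdot(1,a)\in\Omega(G)\}
$$
is a non-empty Borel set with $\dim A\ge\dim D$.

Take any $s\in[0,m]$ with $\mathcal H^s(A)>0$, and let $C$ be given by Lemma 2. Then $A+C+\mathbb Z^m=\mathbb R^m$. Writing points of $\mathbb R^n$ as $(t,x)\in\mathbb R\times\mathbb R^m$, put
$$
G'=\{(t,x+tc):\ (t,x)\in G,\ c\in C+\mathbb Z^m\}.
$$
This is a countable union of locally Lipschitz images of $G\times C$, so $\dim G'\le\dim E+m-s$.

For each $a\in A$, the set $G$ contains a line $\{(t,b+ta):t\in\mathbb R\}$. Then $G'$ contains the line $\{(t,b+t(a+c)):t\in\mathbb R\}$ for every $c\in C+\mathbb Z^m$. Thus $G'$ contains a line in every direction with non-zero first coordinate. The union of the images of $G'$ under all permutations of coordinates contains a line in every direction, so
$$
d\le\dim G'\le\dim E+n-1-s.
$$
The supremum of the admissible $s$ is $\dim A\ge\dim D$, and (B) follows. ∎
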